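# Exact structure of hysteresis in a superfluid ring with a weak link

Claude

*Autonomous unpublished manuscript*

**A ring-shaped Bose–Einstein condensate stirred by a weak link switches hysteretically between quantized circulation states, and the loop narrows as the link is raised [1]. This behaviour is attributed to a swallowtail in the energy landscape [2,3]. That picture has rested on few-mode models, solvable barrier shapes and numerical continuation [3–9]. Here we find all metastable states of the one-dimensional mean-field ring at fixed chemical potential, for every symmetric single-humped link and a broad class of equations of state. We prove that each winding number has at most one such state, and that it exists on a single interval of rotation rates. Hysteresis occurs if and only if one integral over the profile of a dark soliton is positive. The loop narrows strictly with link height, and for a localized link it closes at a unique height. The local sound-speed criterion gives a rigorous lower bound on its size. Near closure, the energy barrier that protects the stored circulation can be read from the loop itself, with no adjustable parameter.**

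Hysteresis requires two local minima of the energy to coexist. For atoms of mass $m$ in a ring of radius $R$, the minima are labelled by a winding number $n$, and the natural rotation rate is $\Omega_0=\hbar/mR^2$. Eckel *et al.* [1] measured the rate $\Omega_c^+$ at which $n=0$ is lost and the rate $\Omega_c^-$ at which $n=1$ is lost. They found that the loop size $\Delta=(\Omega_c^+-\Omega_c^-)/\Omega_0$ falls to zero as the link height $U$ grows.

Theory has since advanced case by case. The ring with a delta-function link has been solved in elliptic functions [4,5], and a critical height for hysteresis has been found in a solvable model [6]. Other barriers have been treated numerically or approximately [7–9]. On an infinite line, the loss of steady flow has been analysed in limiting regimes [10], and critical velocities have recently been studied for general repulsive obstacles [11]. For nonuniform superconducting rings, Berger and Rubinstein found a state with a node at half flux and analysed its loss of stability [12]. To our knowledge, none of these works classifies the metastable states for a general link. Following one branch of solutions cannot exclude other, disconnected minima.

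We measure lengths in units of $R$ and energies in units of $\hbar\Omega_0/2$. In the frame of a link rotating at $\Omega=a\Omega_0$, the grand potential is

$$G[\psi]=\int_{-\pi}^{\pi}\Big[\,|(\partial_x-ia)\psi|^2+(V-\mu)\rho+F(\rho)\Big]dx,\qquad \rho=|\psi|^2. \tag{1}$$

The centrifugal constant is absorbed in $\mu$, and $F(0)=0$. A *metastable state* is a local minimum of $G$, counted up to a constant phase. We make three assumptions.

1. The link is $V=UW(x)$ with $U>0$. Its shape $W$ is even and non-increasing on $(0,\pi)$, with supremum 1 and infimum 0.
2. The local chemical potential $h=F'$ is continuous for $\rho\ge0$ and vanishes at $\rho=0$. For $\rho>0$ it is smooth with $h'>0$, and $\kappa=\rho h''/h'$ is non-increasing and greater than $-1$.
3. The chemical potential $\mu$ exceeds the lowest eigenvalue of $-\partial_x^2+V$ with a node imposed at $x=0$. This ensures that the ring is never empty.

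The second assumption covers the Gross–Pitaevskii gas, $h=g\rho$, and a ring with a Thomas–Fermi cross-section, $h\propto\rho^{1/2}$. It also covers the crossover between them [13], $h\propto\sqrt{1+4a_s\rho}-1$, where $a_s$ is the scattering length.

Let $\phi\geq0$ minimize $G$ at $a=0$ subject to $\phi(0)=0$. This is the profile of a dark soliton pinned in the link, which is a stationary state when $a$ is a half-integer. Define

$$I=\lim_{\epsilon\to0^+}\left[\int_\epsilon^\pi\frac{dx}{\phi(x)^2}-\frac{1}{\epsilon\,\phi'(0^+)^2}\right]. \tag{2}$$

This is the finite part of the integral in Leggett's formula for the superfluid fraction [14].

**Theorem 1.** *There is a finite rate $\Omega_c\ge\Omega_0/2$ with the following properties.*

*(a) A zero-free metastable state of winding number $n$ exists if and only if $|\Omega-n\Omega_0|<\Omega_c$. It is unique, nondegenerate and smooth in $\Omega$. Its density is even and increases strictly away from the link.*

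*(b) If $I>0$, then $\Omega_c>\Omega_0/2$ and there are no other metastable states. Each branch ends by merging with a saddle in a nondegenerate fold. At $\Omega_0/2$, the barrier $E_b$ between $n=0$ and $n=1$ is exactly the excess grand potential of the soliton.*

*(c) If $I\le0$, then $\Omega_c=\Omega_0/2$, and the only other metastable state is the soliton at half-integer $a$. There is then exactly one metastable state at every rotation rate.*

Thus $\Omega_c^+=\Omega_c$, $\Omega_c^-=\Omega_0-\Omega_c$ and $\Delta=2\Omega_c/\Omega_0-1$. The sign of $I$ is a local stability test for the nodal state, of the kind studied in ref. 12. Theorem 1 shows that this one test decides whether hysteresis occurs at any rotation rate. The next result describes how the loop is tuned.

**Theorem 2.** *(a) Wherever $\Delta>0$, it is a smooth function of $U$ and $\mu$, with $\partial\Delta/\partial U<0$ and $\partial\Delta/\partial\mu>0$.*

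*(b) Suppose that $W>0$ for $|x|<x_0$, that $W=0$ for $x_0<|x|\le\pi$, and that $\mu>\pi^2/[4(\pi-x_0)^2]$. Then there is a height $0<U_c<\infty$ such that $\Delta>0$ exactly when $U<U_c$.*

*(c) If in addition $h$ is smooth at $\rho=0$, then $I$ has a simple zero at $U_c$. As $U\uparrow U_c$,*

$$\Delta=\frac{4I^{3/2}}{3\pi\sqrt{3B}}\,[1+O(I)]\ \propto\ (U_c-U)^{3/2}, \tag{3}$$

*where the constant $B>0$ is given in Methods. If $\Delta L$ is the difference in angular momentum between the two states at $\Omega_0/2$, then in physical units*

$$E_b=\frac{3\sqrt3}{32}\,\Delta L\,(\Omega_c^+-\Omega_c^-)\,[1+O(I)]. \tag{4}$$

The exponent and the numerical factor are those of the standard cusp bifurcation. The content of the theorem is that every such link closes its loop in this way, and does so only once.

To see where these results come from, use the phase $s$ accumulated by the flow in the rotating frame as the coordinate. The ring then has length $\gamma=2\pi|n-a|$. The second-order cost of a relative density change $\zeta$, with mean $\bar\zeta$, is proportional to

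$$Q[\zeta]=\oint\Big[\tfrac14\zeta_s^2+w\zeta^2-(\zeta-\bar\zeta)^2\Big]ds. \tag{5}$$

Here $w=c^2/v^2$ is the squared ratio of the local sound speed to the local flow speed. We show that $w$ increases away from the link in any state with $Q\ge0$. This fixes the sign of the cubic term in the energy whenever $Q$ has a zero mode. As a result, a faster flow can destroy a minimum but can never create one.

Equation (5) also clarifies the sound-speed criterion [10,15] used in ref. 1. At a fold, the flow at the centre of the link is strictly supersonic. For $U<\mu$ we prove

$$\Delta>\frac{J_H}{\pi}\int_{-\pi}^{\pi}\frac{dx}{\rho_0}-1,\qquad J_H^2=\max_\rho\ \rho^2[\mu-U-h(\rho)], \tag{6}$$

where $\rho_0$ is the density at rest and $J_H$ is the hydrodynamic critical current. For $h\propto\rho^{1/2}$, replacing $\rho_0$ by its upper bound $h^{-1}(\mu)$ gives, in physical units,

$$\Omega_cR>\sqrt{\mu/2m}\;\big[\tfrac45(1-U/\mu)\big]^{5/2}.$$

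With the parameters of ref. 1 (sodium, $R=19.5\ \mu$m, $\mu/\hbar=2\pi\times1.7$ kHz), this model has $\Delta>2.1$ at $U=0.6\mu$ for every admissible link shape.

In the regime of Theorem 2(c), the sound-speed criterion fails completely. The peak flow speed at the fold diverges as $(U_c-U)^{-1/2}$, while the sound speed at the same point tends to zero. A critical velocity that rises with $U$ can therefore occur without vortices. This is only a qualitative comparison with ref. 1, where velocities were inferred from Thomas–Fermi profiles.

Some restriction on the link is necessary. In Methods we construct an even potential for which a minimum is created as the flow becomes faster. The soliton test, on the other hand, extends to three dimensions when rotation is treated as a pure Sagnac phase. There it decides whether the ring has one or two ground states at $\Omega_0/2$, although it does not classify states that contain vortices.

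Our classification holds at fixed $\mu$. The same states are local minima at fixed atom number, but that constraint may stabilize additional ones. Nor do we explain why the measured loops are narrower than mean-field predictions, a question tied to fluctuations and loss [16–18]. Within Eq. (1), however, damping that only lowers $G$ cannot be the cause, whatever its strength, because it cannot remove a state from a strict local minimum.

In conclusion, a one-dimensional ring with one symmetric weak link has exactly one metastable branch for each winding number, and the pinned soliton decides whether neighbouring branches overlap. Because the overlap is strictly monotonic in the link height, that height is an unambiguous control for an atomtronic memory. Near closure, Eq. (4) gives the barrier of such a memory from the height and width of its loop.

### Methods Summary

All results are analytical. For $\gamma\le\pi$, convexity gives uniqueness. For larger $\gamma$, a reflection argument shows that every candidate minimum is symmetric and monotonic. A comparison of the positive and negative parts of the zero mode then fixes the direction of every fold. Any minimum can therefore be continued back to $\gamma<\pi$, which proves the classification.

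## Methods

**Stationary states.** Put $\beta=\rho h'(\rho)$. By assumption 2, $\beta$ increases strictly from zero and $h$ is unbounded. Hence $G$ is coercive and twice continuously differentiable on $H^1$. We call a stationary state *semistable* if its second variation is non-negative. Every local minimum is semistable, and so is every limit of semistable states.

A stationary state satisfies $H\psi=0$, where $H=-(\partial_x-ia)^2+V-\mu+h(\rho)$. The maximum principle gives $h(\rho)\le\mu$. Thus $\psi$ and $(\partial_x-ia)\psi$ are uniformly bounded, and for bounded $a$ the stationary states form a compact set in $C^1$. For any other function $\tilde\psi$, with density $\tilde\rho$,

$$G[\tilde\psi]-G[\psi]=\langle\tilde\psi,H\tilde\psi\rangle+\int\big[F(\tilde\rho)-F(\rho)-h(\rho)(\tilde\rho-\rho)\big]dx. \tag{7}$$

If $H\ge0$, then $\psi$ is a global minimum and all global minima have density $\rho$. This convexity argument is standard for rotating gases [19].

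For a zero-free state $\psi=ue^{iS}$, minimizing over $S$ at fixed $n$ gives

$$G_\gamma[u]=\int\big[u'^2+(V-\mu)u^2+F(u^2)\big]dx+\frac{\gamma^2}{K[u]},\qquad K[u]=\int\frac{dx}{u^2}. \tag{8}$$

Zero-free local minima of $G$ correspond exactly to positive local minima of $G_\gamma$. With the current $J=\gamma/K$, the stationarity condition is

$$-u''+Vu+P(u)=0,\qquad P(u)=uh(u^2)-\mu u+J^2/u^3. \tag{9}$$

The function $P$ is strictly convex, since $P''=2uh'(3+2\kappa)+12J^2/u^5$. Sturm comparison shows that the zeros of $\mathrm{Re}(e^{-iax}\psi)$ are at least $\pi/\sqrt\mu$ apart. Therefore $\gamma\le2\pi\sqrt\mu$.

For $\gamma>0$, set $ds=J\,dx/\rho$, with $s=0$ at $x=0$, and $w=\rho^3h'/2J^2$. Replace $\rho$ by $\rho(1+\varepsilon\zeta)$. The part of $u'^2$ that is nonlinear in $\varepsilon$ is exactly $\varepsilon^2\rho\zeta_x^2/[4(1+\varepsilon\zeta)]$, and $K$ is multiplied by the $s$-average of $(1+\varepsilon\zeta)^{-1}$. At a stationary state, $G_\gamma$ therefore changes by $J(\varepsilon^2Q+\varepsilon^3C)+O(\varepsilon^4)$, with $Q$ given by Eq. (5) and

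$$C[\zeta]=\oint\Big[\zeta(\zeta-\bar\zeta)^2-\tfrac14\zeta\zeta_s^2+\tfrac13\kappa w\zeta^3\Big]ds. \tag{10}$$

Write $Q=A+\gamma\bar\zeta^2$, where

$$A[\zeta]=\oint\big[\tfrac14\zeta_s^2+(w-1)\zeta^2\big]ds=\frac{\langle u\zeta,\mathcal L\,u\zeta\rangle}{4J},\qquad \mathcal L=-\partial_x^2+V+P'(u).$$

Every two-dimensional space of functions contains a nonzero element with $\bar\zeta=0$. At a semistable state, $A$ and $\mathcal L$ thus have at most one negative direction.

**Phases up to $\pi$.** Let $\psi$ be a zero-free stationary state with $0<\gamma\le\pi$. For $f=\sum f_ke^{iks}$, with $k\in(2\pi/\gamma)\mathbb Z$,

$$\langle f\psi,Hf\psi\rangle=J\gamma\sum_k(k^2\pm2k)|f_k|^2\ge0,$$

where the sign is that of $n-a$. By Eq. (7), $\psi$ is a global minimum and $u$ is unique. Wirtinger's inequality in Eq. (5) gives $Q>0$. At $\gamma=0$ we have $H\geq0$ because $u>0$, and $\mathcal L=H+2\beta>0$, so the same conclusions hold.

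**States with a zero.** The profile $\phi$ is nonzero by assumption 3, and it is unique by strict convexity in $\phi^2$. Let $G_s=G_0[\phi]$. If $\psi$ has a zero, rearrange $|\psi|$ to be even and non-decreasing in $|x|$. This raises neither the gradient energy nor the potential energy [20], so

$$G[\psi]\ge G_s\quad\text{for every }\psi\text{ with a zero.} \tag{11}$$

The same argument shows that $\phi$ is even and non-decreasing on $[0,\pi]$. Its equation gives $\phi'(\pi)=0$ and $\phi=\phi'(0^+)x+O(x^3)$ for $x>0$, with $\phi'(0^+)>0$. The limit (2) therefore exists.

At $a=1/2$, the function $\chi=e^{-ix/2}\psi$ is antiperiodic, and the soliton is $\chi=\mathrm{sgn}(x)\phi$. Its operator $H$ splits into two sectors on $[0,\pi]$. The odd sector has a Dirichlet condition at $0$ and a Neumann condition at $\pi$. There $H\ge0$, with null vector $\phi$. The even sector has the opposite conditions. Let $\lambda$ be its lowest eigenvalue and $e$ the positive eigenfunction.

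Define $r(x)=\int_x^\pi\phi^{-2}$ and $\phi_2=\phi r$. Then $H\phi_2=0$ on $(0,\pi)$, with

$$\phi_2(\pi)=0,\qquad \phi_2(0)=1/\phi'(0^+),\qquad \phi_2'(0)=\phi'(0^+)I.$$

Green's identity gives

$$\lambda\int_0^\pi e\,\phi_2\,dx=-e(0)\,\phi'(0^+)\,I. \tag{12}$$

Hence $H\ge0$ exactly when $I\le0$. In that case the soliton is the unique global minimum.

Now let $\psi$ be any semistable state with a zero. Assumption 3 excludes $\psi\equiv0$. The function $e^{-iax}\psi$ solves a real second-order linear equation and vanishes somewhere, so it is real up to a constant phase. This forces $2a\in\mathbb Z$, and imaginary variations then give $H\ge0$. For integer $a$ this is impossible, because a periodic ground state has no zero. For half-integer $a$, Eqs. (7) and (11) show that both $\psi$ and the soliton are global minima, so $|\psi|=\phi$. *The only semistable state with a zero is thus the soliton, and it is semistable exactly when $I\le0$.*

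It follows that the global minimum is zero-free unless $a$ is a half-integer. By Eq. (8) it has the smallest available $\gamma$. There is therefore exactly one positive solution for each $0\le\gamma<\pi$.

**Symmetry of semistable states.** Let $u>0$ be semistable. We adapt the use of convexity and rotating reflections for solutions of Morse index one [21].

Put $d(x)=u(-x)-u(x)$ and suppose that $d\not\equiv0$. Strict convexity of $P$ gives $\mathcal Ld<0$ wherever $d\ne0$. The restriction of $d$ to any component of $\{d>0\}$ is therefore a negative direction, so there is only one component. Also, $d$ is odd and solves a homogeneous linear equation with bounded coefficients, so its zeros are simple. After a reflection if necessary, $d>0$ on $(0,\pi)$.

For $b\in[-\pi,0]$, define $d_b(x)=u(2b-x)-u(x)$ on $(b,b+\pi)$. There $x$ is at least as close to the link centre as $2b-x$ is. Hence

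$$-d_b''+q_bd_b=[V(x)-V(2b-x)]u\ge0,$$

with $q_b$ bounded and $d_b=0$ at both ends. The set of $b$ for which $d_b\ge0$ is closed. It contains $0$ but not $-\pi$.

This set is also open in $[-\pi,0]$. Indeed, $d_b\equiv0$ with $-\pi<b<0$ would make $V$ invariant under rotation by $2b$, which contradicts $\int V\cos x\,dx>0$. So for $b$ in the set, the strong maximum principle and Hopf's lemma give $d_b>0$ with nonzero end slopes. These properties persist for nearby $b$. This contradicts connectedness, and $u$ is even.

Odd variations have zero mean, so the lowest Dirichlet eigenvalue of $\mathcal L$ on $(0,\pi)$ is non-negative. Differentiating Eq. (9) gives $\mathcal Lu'=-V'u$, a nonzero non-negative measure, with $u'(0)=u'(\pi)=0$. Pairing this equation with the lowest eigenfunction shows that the eigenvalue is strictly positive. The maximum principle then gives $u'>0$ on $(0,\pi)$.

With $\sigma=\gamma/2$, we have obtained two facts:

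- **(M)** On $[0,\sigma]$, $\rho$ and $w$ increase strictly and $\kappa$ does not increase.
- **(D)** $A[\zeta]>0$ for every nonzero $\zeta\in H^1$ supported in $[0,\sigma]$.

**Shape of the zero mode.** Suppose that $Q\ge0$ has a null vector $y$. By (D), $y$ is even. In this subsection and the next, primes denote $d/ds$. Then

$$\tfrac14y''=(w-1)y+\bar y,\qquad y'(0)=y'(\sigma)=0,\qquad\int_0^\sigma wy\,ds=0, \tag{13}$$

where the last relation follows by integrating the first.

If $\bar y=0$, then $y$ changes sign, and by (D) it does so at only one point $s_0\in(0,\sigma)$. By (M), $\int_0^\sigma[w-w(s_0)]y\,ds\ne0$, which contradicts Eq. (13). Thus $\bar y\neq0$ and the null space is one-dimensional. We normalize $\bar y=1$.

Restricting $y$ to a component of $\{y>0\}$ on the full ring gives $A=-\int y\,ds<0$. There is therefore just one component, centred on $0$ or on $\sigma$. Let $s_0\in(0,\sigma)$ be its edge. Since

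$$\int_0^\sigma[w-w(s_0)]y\,ds=-\sigma w(s_0)<0,$$

it is centred on $0$. At any zero of $y$ we have $y''=4$. Consequently $y>0$ on $[0,s_0)$, $y'(s_0)<0$, and $y<0$ on $(s_0,\sigma]$.

The slope $p=y'$ obeys $-p''/4+(w-1)p=-w'y$. Let $s_1\le\sigma$ be its first zero after $s_0$. Suppose that $\{p>0\}$ had a component in $(0,s_0)$, or that $\{p<0\}$ had one in $(s_1,\sigma)$. Restricting $p$ to it would give $A=-\int w'yp\,ds\le0$, contrary to (D). Hence

$$y'\le0\ \text{ on }[0,s_1],\qquad y'\ge0\ \text{ on }[s_1,\sigma]. \tag{14}$$

**Direction of the fold.** We now prove that $C[y]>0$. Define

$$z=y-1,\qquad Z(s)=\int_0^sz,\qquad M(s)=\int_0^swy.$$

Both $Z$ and $M$ vanish at $0$ and at $\sigma$. Equation (13) reads $y''/4=wy-z$, so $D:=Z-M=-y'/4$. Integration by parts on $[0,\sigma]$ gives

$$-\tfrac14\int yy'^2=\tfrac12\int y^2(wy-z),\qquad \int Z^2wy=\tfrac14\int z^3.$$

Using also $\int z=0$, Eq. (10) becomes

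$$C[y]=\int_0^\sigma\big[z^3+(1+\tfrac23\kappa)wy^3\big]ds=\int_0^\sigma\big[4Z^2+(1+\tfrac23\kappa)y^2\big]M'\,ds. \tag{15}$$

The function $M$ rises strictly to $M_0=M(s_0)$ and then falls strictly to zero. Each value in $(0,M_0)$ is attained once where $y>0$ and once where $y<0$. Label quantities at these two points by $+$ and $-$. It suffices to show that the last bracket in Eq. (15) is larger at the $+$ point.

First we show that $Z_+\ge Z_->0$. Positivity follows from $Z_-=\int_s^\sigma(1-y)$. Let $M_1=M(s_1)$. For $M\le M_1$, Eq. (14) gives $Z_+\ge M\ge Z_-$. For $M_1<M<M_0$,

$$\frac{d(Z_+-Z_-)}{dM}=\frac{1-1/y_+}{w_+}-\frac{1+1/|y_-|}{w_-}.$$

As $M$ increases, $y_+$ falls and $w_+$ rises. The first fraction therefore decreases while it is positive, and afterwards stays non-positive. Meanwhile $|y_-|$ and $w_-$ both fall, so the second fraction is positive and increasing. The derivative thus changes sign at most once, from positive to negative. Since $Z_+-Z_-$ is non-negative at $M_1$ and zero at $M_0$, it is non-negative in between.

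Next, $d(y^2)/dM=-8D/w$, and $y_\pm=0$ at $M_0$. We know that $D_+\ge D_-$, that $D_+\ge0$ and that $w_+<w_-$. Moreover, $D_+>0$ near $M_0$. Therefore

$$y_+^2-y_-^2=8\int_M^{M_0}\Big(\frac{D_+}{w_+}-\frac{D_-}{w_-}\Big)dM>0.$$

Finally, $1+\frac23\kappa_+\ge1+\frac23\kappa_->0$. This proves that $C[y]>0$.

Let $\gamma_*$ be the value of $\gamma$ at this state. By Eq. (8), $\partial_\gamma\partial_\varepsilon G_\gamma=2J\bar y$ along $\rho(1+\varepsilon y)$. Lyapunov–Schmidt reduction at the simple zero eigenvalue [22] gives a function of $\varepsilon$ with leading terms

$$J\big[C[y]\,\varepsilon^3+2\bar y\,(\gamma-\gamma_*)\,\varepsilon\big]. \tag{16}$$

Every degenerate semistable state with $u>0$ is therefore a nondegenerate fold, and is not itself a minimum. Near it there are no solutions with $\gamma>\gamma_*$. For $\gamma<\gamma_*$ there are exactly two, a minimum and a saddle.

**Proof of Theorem 1.** Every zero-free minimum now has $Q>0$, so it continues smoothly and uniquely in $\gamma$. Along such a branch put $\zeta=\partial_\gamma\ln\rho$. Differentiating the stationarity condition gives $Q(\zeta,\eta)=-\bar\eta$ for every $\eta$. Hence

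$$\bar\zeta=-Q[\zeta]<0,\qquad K\frac{dJ}{d\gamma}=1+\gamma\bar\zeta,\qquad A(\zeta,\eta)=-K\frac{dJ}{d\gamma}\,\bar\eta .$$

Thus $\zeta$ is $A$-orthogonal to all functions of zero mean, and on those $A=Q>0$. It follows that $A>0$ exactly when $dJ/d\gamma>0$.

When $A>0$, the following comparison holds. If $\underline u>0$ is a subsolution of Eq. (9), convexity of $P$ gives $\mathcal L(\underline u-u)\le0$, and so $u\ge\underline u$.

Choose $\underline u$ to be the solution with $\gamma=\pi/2$, and call its current $J_0$. It is a subsolution whenever $J\le J_0$. If a minimum with $\gamma\ge\pi$ had $J\le J_0$ and $dJ/d\gamma>0$, the comparison would give $J\ge\pi/K[\underline u]=2J_0$, a contradiction. So for $\gamma\geq\pi$, we have $dJ/d\gamma\le0$ wherever $J\le J_0$.

Now start from any zero-free minimum with $\gamma\ge\pi$ and decrease $\gamma$. By the last statement, $J$ stays bounded away from zero while $\gamma\geq\pi$. So does $u$, because $J/u\le|(\partial_x-ia)\psi|$. If the continuation stopped at some $\gamma_*\ge\pi$, compactness would give a positive semistable limit. That limit cannot be nondegenerate, since the branch would then continue. It cannot be degenerate either, since Eq. (16) allows no nearby solutions with $\gamma>\gamma_*$. The branch therefore reaches $\gamma<\pi$, where the solution is unique.

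All zero-free minima thus lie on one branch $0\le\gamma<\gamma_c$, with $\pi\le\gamma_c\le2\pi\sqrt\mu$. This proves (a), with $\Omega_c=\gamma_c\Omega_0/2\pi$. Any degenerate positive semistable state is a limit of minima, so it is the end of this branch.

If $I\le0$, there is no positive solution at $\gamma=\pi$, because it would be a global minimum with density different from $\phi^2$. Hence $\gamma_c=\pi$, which gives (c). If $I>0$, no semistable state has a zero, so the branch ends in a fold. Since $Q>0$ for $\gamma\le\pi$, we then have $\gamma_c>\pi$.

It remains to find the barrier at $a=1/2$. A path that changes $n$ passes through a state with a zero, where $G\ge G_s$ by Eq. (11). Conversely, up to constant phases the two minima are $\chi=f_1\pm if_2$, where $f_1=u\sin s$ and $f_2=u\cos s$ are non-negative on $[0,\pi]$. The functional is convex in $(f_1^2,f_2^2)$. Linear interpolation of this pair to $(\phi^2,0)$ therefore joins each minimum to the soliton with $G\le G_s$. Thus $E_b=G_s-\min G$, which completes (b). ∎

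**Dependence on the link height.** A nondegenerate fold persists smoothly when $U$ and $\mu$ change. It stays semistable, because its zero eigenvalue is simple, so it remains the end of the branch. Differentiating the fold condition gives

$$d\gamma_c=-\frac1{2J}\int(W\,dU-d\mu)\,\rho y\,dx=-2\int_0^\sigma\frac{W\,dU-d\mu}{\beta}\,wy\,ds.$$

Both $W/\beta$ and $1/\beta$ are non-increasing and non-constant. The weight $wy$ has zero integral and changes sign once, from positive to negative. Both functions therefore have a positive integral against it. This proves Theorem 2(a).

For Theorem 2(b), we first show that $d\lambda/dU>0$ whenever $\lambda=0$. From here on $\beta$ is evaluated at $\phi^2$. The profile $\phi$ is differentiable in $U$, because $H+2\beta>0$ in the odd sector. Put $q=\partial_U\phi/\phi$, which is bounded, and $j=\phi^2q'$. Then

$$j'=\phi^2\beta\,(W/\beta+2q),\qquad j(0)=j(\pi)=0,\qquad j=O(x^3).$$

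On a component of $\{j<0\}$, the factor $W/\beta+2q$ decreases strictly. Once $j$ starts to fall there, it cannot return to zero. Hence $j\ge0$. Also $j\not\equiv0$, since $W/\beta$ is not constant. At $\lambda=0$ the eigenfunction is $\phi_2=\phi r$, and first-order perturbation theory gives

$$\frac{d\lambda}{dU}\int_0^\pi\phi_2^2=\int_0^\pi(W+2\beta q)\phi_2^2=\int_0^\pi j'r^2=2\int_0^\pi\frac{jr}{\phi^2}>0.$$

So $\lambda$ has at most one zero.

At $U=0$, the trial function $f(x)=\phi(\pi-x)$ gives

$$\langle f,Hf\rangle=-\tfrac12\int_0^\pi[h(\phi^2)-h(f^2)](\phi^2-f^2)\,dx<0,$$

and therefore $\lambda<0$.

As $U\to\infty$, $\phi$ converges uniformly to the minimizer $\phi_\infty$ that vanishes on $[0,x_0]$. It is nonzero by the assumption on $\mu$. Suppose that $\lambda\le0$ along a sequence $U\to\infty$. The normalized eigenfunctions obey $\int(e'^2+UWe^2)\le\mu$. A subsequence then has a nonzero limit that vanishes on $[0,x_0]$ and at $\pi$, and on which the limiting form of $H$ is non-positive. But that form is non-negative, and its only null vector is $\phi_\infty$, which does not vanish at $\pi$. Hence $\lambda>0$ for large $U$.

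Thus $\lambda$ has exactly one zero $U_c$, and it is simple. Equation (12) and Theorem 1 give Theorem 2(b), and show that the zero of $I$ is simple.

**Closing of the loop.** Let $h$ be smooth at zero, and put $t=U_c-U$ and $a=\frac12+\delta$. By Theorem 1, we may restrict $\chi$ to have an odd real part and an even imaginary part. In this space the Hessian at the soliton, at $U_c$, has the single null vector $i\phi_2$, with $\phi_2$ extended evenly.

Extend $\phi$ oddly and insert $\chi=\phi+i\varepsilon\phi_2+\varepsilon^2\alpha$ into Eq. (7). The quartic coefficient is

$$B=\min_{\alpha\ \mathrm{odd,\ real}}\Big\{\langle\alpha,H\alpha\rangle+\tfrac12\int_{-\pi}^{\pi}h'(\phi^2)\,(2\phi\alpha+\phi_2^2)^2dx\Big\}.$$

The minimum is attained, since $H+2\beta>0$. It could vanish only if $\alpha\propto\phi$ and $\phi_2^2\propto\phi^2$. This is impossible because $\phi_2(0)\ne0$, so $B>0$.

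For $U$ near $U_c$, the quadratic form of $H$ on $\phi_2$ equals $-2\phi_2(0)\phi_2'(0^+)=-2I$. Rotation adds $-2\delta\,\mathrm{Im}\int\bar\chi\chi'+O(\delta^2)$, and $\phi\phi_2'-\phi_2\phi'=-1$. The Lyapunov–Schmidt reduced energy is smooth and is invariant under $(\varepsilon,\delta)\to(-\varepsilon,-\delta)$. For $\varepsilon=O(t^{1/2})$ and $\delta=O(t^{3/2})$, it is therefore

$$G_s-2I\varepsilon^2+B\varepsilon^4+4\pi\delta\varepsilon+O(t^3), \tag{17}$$

with a remainder that is smooth in the rescaled variables.

Up to relative errors $O(t)$, the folds lie at $\varepsilon^2=I/3B$ and $\pi|\delta|=\frac23I|\varepsilon|$. Since $\Delta=2|\delta|$, this gives Eq. (3). At $\delta=0$ the minima have $J=|\varepsilon|=\sqrt{I/B}$ to the same accuracy. Restoring units,

$$E_b=\frac{\hbar\Omega_0}{2}\frac{I^2}{B},\qquad \Delta L=4\pi\hbar\sqrt{I/B},$$

and Eq. (4) follows. This completes the proof of Theorem 2. ∎

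At the fold, $J\simeq|\varepsilon|$ and $\rho(0)\simeq\varepsilon^2\phi_2(0)^2$. The peak flow speed $2J/\rho(0)$ therefore grows as $t^{-1/2}$.

**The sound-speed bound.** If $w(0)\ge1$, then (M) gives $A>0$ and hence $Q>0$. A fold therefore requires $w(0)<1$.

Let $\rho_H$ attain the maximum in Eq. (6), so that $\rho_H^3h'(\rho_H)=2J_H^2$. The constant $\sqrt{\rho_H}$ is a subsolution of Eq. (9) for $J\le J_H$. Follow the branch from rest, where $\mathcal L>0$. While $\mathcal L>0$ and $J\le J_H$, the current increases and the comparison gives $\rho\ge\rho_H$, so $w\ge1$. These bounds pass to limits, where they exclude a zero and again give $\mathcal L>0$. The branch thus reaches $J=J_H$ as a nondegenerate minimum.

Next put $f=u/\sqrt{\rho_0}$, which satisfies

$$(\rho_0f')'=\rho_0f\,[h(\rho)-h(\rho_0)+J^2/\rho^2].$$

The maximum principle gives $f\le1$. Hence $\gamma_c>J_HK[u]\ge J_H\int dx/\rho_0$, which is Eq. (6).

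**A potential with a reversed fold.** For $h=g\rho$, any smooth positive periodic function $w(s)$ arises from some potential. Set $\rho=(2J^2w/g)^{1/3}$ and $dx=\rho\,ds/J$, choose $J$ to make the circumference $2\pi$, and read $V-\mu$ from Eq. (9).

Take $k=\sqrt2$, $\gamma=2\pi/k$ and, for small $\tau>0$,

$$w=\tfrac12+\tau\big(\tfrac12-\cos ks-\cos2ks+4\cos3ks\big)+c(\tau).$$

At $\tau=0$, $Q$ is non-negative with null vectors $\cos ks$ and $\sin ks$. Their first-order eigenvalue shifts are $0$ and $\tau$. By the implicit function theorem, a constant $c(\tau)=O(\tau^2)$ keeps the even eigenvalue exactly zero. Then $Q\ge0$ has the single null vector

$$y=\cos ks+\tau\,(1-\cos2ks+\text{higher harmonics})+O(\tau^2).$$

Thus $\bar y=\tau+O(\tau^2)$, while Eq. (10) gives $C[y]=-\gamma\tau/8+O(\tau^2)$. The signs are opposite. By Eq. (16), a minimum and a saddle are created as $\gamma$ increases through $\sqrt2\pi$. Theorem 1(a) therefore fails for general even potentials.

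**Three dimensions.** Consider a hard-walled solid torus of revolution, with $h=g\rho$. Let $V$ be bounded, even in the azimuth $x$, and non-increasing in $|x|$ on each circle. Represent rotation by a curl-free vector potential, so that at $\Omega_0/2$ the problem is real with antiperiodic boundary conditions [23]. Define the two sectors, $\phi$ and $\lambda$ as before, with the cross-sections $x=0$ and $x=\pi$ in place of the end points. Assume that $\phi\ne0$.

If $\lambda\ge0$, Eq. (7) shows that the soliton is a ground state. Any other ground state lies in the null space of $H$ and has density $\phi^2$. It vanishes on $x=0$ and so has no even component. The soliton is therefore the only ground state.

If $\lambda<0$, minimize $G$ over $\chi=f_1+if_2$, with $f_1$ odd, $f_2$ even, and both non-negative on the half ring. The minimum lies below $G_s$, so $f_2\ne0$. Also $f_1\ne0$, since otherwise rearrangement on each circle would give $G\ge G_s$. Both functions are positive null vectors of $H$ in their sectors. Hence $H\ge0$, and its null space is their span.

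By Eq. (7), every ground state has the form $c_1f_1+c_2f_2$ and the density $f_1^2+f_2^2$. This forces $|c_1|=|c_2|=1$ and $\mathrm{Re}(c_1\bar c_2)=0$. There are thus exactly two ground states, $f_1\pm if_2$. By compactness of minimizing sequences, each is surrounded by a positive energy barrier. Each well therefore retains a local minimum for $\Omega$ near $\Omega_0/2$, and the ring is bistable there.

### Methods references

19. Seiringer, R. *Commun. Math. Phys.* **229**, 491 (2002).
20. Baernstein, A. *Symmetrization in Analysis* (Cambridge Univ. Press, 2019).
21. Pacella, F. *J. Funct. Anal.* **192**, 271 (2002); Pacella, F. & Weth, T. *Proc. Am. Math. Soc.* **135**, 1753 (2007).
22. Crandall, M. G. & Rabinowitz, P. H. *Arch. Ration. Mech. Anal.* **52**, 161 (1973).
23. Helffer, B., Hoffmann-Ostenhof, M., Hoffmann-Ostenhof, T. & Owen, M. P. *Commun. Math. Phys.* **202**, 629 (1999).
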